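# The maximum dimension of a block design

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of a design is the largest $d$ such that every $d$ points lie in a proper subdesign. Let $k\ge3$ be the smallest allowed block size, and let $q$ be the least prime power with $q\ge k$. We show that the maximum dimension of a pairwise balanced design on $v$ points is $\log_q v+O(1)$. This holds for all large admissible $v$ if $k-1$ is not a prime power. Otherwise it holds outside a set of orders of arbitrarily small density, and exceptions do occur. It follows that the threshold in the Dukes–Ling existence theorem has order exactly $q^d$. We also construct Steiner systems $S(t,k,v)$ of logarithmic dimension for every $t$ and all large admissible $v$. For each $t$ and almost all $k$, their dimension is optimal up to an additive constant.

## 1. Introduction

A *pairwise balanced design* PBD$(v,K)$, or *linear space*, has $v$ points and blocks (*lines*) with sizes in $K$, each pair of points lying in exactly one block. The order $v$ is *admissible* if $\alpha(K)\mid v-1$ and $\beta(K)\mid v(v-1)$, where
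$$\alpha(K)=\gcd\{j-1:j\in K\},\qquad \beta(K)=\gcd\{j(j-1):j\in K\}.$$
In a *Steiner system* $S(t,k,v)$, blocks have size $k$ and each $t$-set lies in exactly one block. Here $v$ is admissible if $\binom{k-i}{t-i}\mid\binom{v-i}{t-i}$ for $0\le i<t$. Both kinds of design exist for all large admissible $v$, by Wilson [15] and Keevash [9] respectively.

A *subspace* is a set of points containing every block that it meets in at least $t$ points, where $t=2$ for a PBD. Write $\langle Y\rangle$ for the subspace generated by $Y$, and $g(U)$ for the least number of points generating $U$. The *dimension* of a design $X$ is $g(X)-1$. Let $\operatorname{Dim}(v,K)$ be the largest dimension of a PBD$(v,K)$. We assume $k=\min K\ge3$, since otherwise $\operatorname{Dim}(v,K)=v-1$.

### Previous results

Hilton [8] constructed Steiner triple systems of any given dimension for all large admissible orders, and Teirlinck [13] nearly settled dimension three. Dukes and Ling [3] proved that $\operatorname{Dim}(v,K)\ge d$ for all admissible $v\ge v_0(K,d)$, for every $K$.

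The best general lower bound I know comes from the construction of Benson and Dukes [1]. It gives $\operatorname{Dim}(v,K)\ge\log_Qv-O(1)$ for an auxiliary prime power $Q$. This $Q$ exceeds $k(k-1)$ when $K=\{k\}$. They obtain $Q=4$ for $K=\{3,4,5\}$.

The known upper bound is the elementary $\operatorname{Dim}(v,K)\le\log_{k-1}v$. For triple systems, Nagy and Szemerédi [12] characterised the extremal case. They also noted that the tempting bound $\log_3v$ for non-projective systems is false. See [2] for a recent account. I know of no analogue of the Dukes–Ling theorem for general $t$.

### New results

**Theorem 1.** *Let $k=\min K\ge3$, and let $q$ be the least prime power with $q\ge k$. There is $C=C(K)$ such that the following hold.*

*(a) $\operatorname{Dim}(v,K)\ge\log_qv-C$ for all large admissible $v$.*

*(b) If $k-1$ is not a prime power, every PBD$(v,K)$ has dimension at most $\log_qv+C$.*

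*(c) For all $\Delta\ge0$ and $V\ge1$, at most $C2^{-0.3\Delta}V$ orders $v\le V$ admit a PBD$(v,K)$ of dimension greater than $\log_qv+\Delta$.*

Thus the maximum dimension of a Steiner triple system is $\log_3v+O(1)$ for most admissible $v$. That of an $S(2,7,v)$ is $\log_7v+O(1)$ for all large admissible $v$. When $k-1$ is a prime power, the spaces $\mathrm{PG}(n,k-1)$ show that the exceptions in (c) are needed.

**Corollary 2.** *For every $K$ with $\min K\ge3$, the least valid threshold in the Dukes–Ling theorem is $v_0(K,d)=\Theta(q^d)$.*

The upper bound is (a). The lower bound follows from (c), because admissible orders have positive density.

**Theorem 3.** *Let $k>t\ge3$. Let $q_-$ be the least prime power at least $k-t+1$, and $q_+$ the least prime power at least $k+t-1$. There is $C=C(t,k)$ such that the following hold.*

*(a) For all large admissible $v$ there is an $S(t,k,v)$ in which, for every $d$, any $d$ points lie in a subspace with at most $Cq_+^d$ points. Its dimension is at least $\log_{q_+}v-O(1)$.*

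*(b) Every $S(t,k,v)$ has dimension at most $\log_{q_-}v+C$.*

Prime powers have density zero, so for fixed $t$ we have $q_-=q_+$ for almost all $k$.

Sections 2–4 prove the upper bounds, using the Veblen–Young theorem [14] as the only substantial outside result. The idea is that subspaces can grow at a rate below $q$ only if the design is close to a blown-up projective space of order $k-1$. That forces $v$ to have a special form. Prime powers enter in a similar way in matroid growth-rate theorems [6], although generation in a design need not have the exchange property. Section 5 gives the constructions.

## 2. Random subspaces

In Sections 2–4, $X$ is a linear space on $v$ points whose lines have at least $s+1$ points, where $s=k-1\ge2$. Implied constants depend only on $k$ unless indicated. We have $q\le s^{1.59}$: check $s=2,3$ directly, and otherwise use $q\le2s$.

For a subspace $U$, write $x\sim_Uy$ if $\langle U,x\rangle=\langle U,y\rangle$. Call the equivalence classes $[x]_U$ the *$U$-classes*. If $x\notin U$, the lines joining $x$ to $U$ show that $|[x]_U|>(s-1)|U|$. Hence
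$$\text{every $U$-class has at least $|U|$ points, and }\ |W|>s|U|\ \text{ for every subspace } W\supsetneq U.\tag{1}$$

Let $z_1,z_2,\dots$ be independent uniform points, and put $U_n=\langle z_1,\dots,z_n\rangle$. The next lemma is a second-moment argument in the spirit of Erdős and Rényi [4].

**Lemma 4.** *Let $r\ge0$. Let $\mathcal E(U,\bar x)$ be a property of a subspace $U$ and a tuple $\bar x\in X^r$ that depends only on $U$ and the $U$-classes of the $x_i$.*

*(a) If $f(\bar x)=\Pr(\mathcal E(U_n,\bar x))$ has mean $\mu$ on $X^r$, then its variance is at most $s^{-n}\mu$.*

*(b) Suppose $\mathcal E$ is preserved when $U$ is enlarged, and let $\bar x$ be uniform. If $\mathcal E(U_j,\bar x)$ has probability $\delta>0$, then $\mathcal E(U_{j+n},\bar x)$ fails with probability at most $s^{-n}/\delta$.*

*Proof.* (a) Partition $X$ into $\{z\}$ and the sets $\ell\setminus\{z\}$, for lines $\ell$ through $z$. Let $A_z$ be the orthogonal projection that averages a function over these parts. The matrix $\mathbb E_zA_z$ is doubly stochastic, and all its entries are at least $(1-1/s)/v$. So it has norm at most $1/s$ on $1^\perp$.

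Decompose $L^2(X^r)$ into tensor products of copies of $\mathbb R1$ and $1^\perp$. Each summand is invariant under $A_z^{\otimes r}$, and this projection is dominated by $A_z$ acting in any one coordinate. Therefore
$$\mathbb E_z\|A_z^{\otimes r}h\|^2\le\|h\|^2/s\qquad\text{whenever }h\perp1.$$

Put $h=f-\mu$ and $h_n=A_{z_n}^{\otimes r}\cdots A_{z_1}^{\otimes r}h$. The indicator $\chi$ of $\mathcal E(U_n,\cdot)$ is fixed by each $A_{z_i}^{\otimes r}$. By Cauchy–Schwarz,
$$\|h\|^2=\mathbb E\langle\chi,h\rangle=\mathbb E\langle\chi,h_n\rangle\le\sqrt\mu\,s^{-n/2}\|h\|.$$

(b) Let $R\subseteq X^{j+r}$ be the set of tuples $(z_1,\dots,z_j,\bar x)$ for which $\mathcal E$ holds. Apply (a), with $n$ fresh random points, to the property of not being coordinatewise $U$-equivalent to a member of $R$. The resulting $f$ vanishes on $R$, so $\delta\mu^2\le s^{-n}\mu$. The failure probability in question is at most $\mu$. ∎

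## 3. Rich pairs and prime powers

Call a pair $(x,y)$ *$m$-rich over $U$* if there are points $p_0=x,\ p_1=y,\ p_2,\dots,p_m$, not necessarily distinct, such that $\langle U,p_i,p_j\rangle$ is the same for all $i\ne j$.

This property depends only on $U$-classes and is preserved when $U$ is enlarged. Any pair on a line with more than $m$ points is $m$-rich. If $y\in\langle U,x\rangle$, then $(x,y)$ is $m$-rich for every $m$: take $p_2=\dots=p_m=x$.

The *defect* of a nonempty subspace is $\operatorname{def}U=g(U)-\log_q|U|$. Adjoining a point increases it by at most $1$. Call $U$ *stable* if
$$|\langle U,Y\rangle|\le q^{|Y|}|U|\quad\text{for all }Y\subseteq X.$$
By repeatedly adjoining violating sets $Y$, we can enlarge any nonempty subspace to a stable one without increasing its defect.

**Lemma 5.** *If a proportion $\delta>0$ of all pairs are $q$-rich over $U\neq\emptyset$, then $\operatorname{def}X\le\operatorname{def}U+O_\delta(1)$.*

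*Proof.* We may assume $U$ is stable. Put $M=v/|U|$ and $W_0=U$. Let $W_{n+1}=\langle W_n,z_{n+1}\rangle$, except that if $z_{n+1}\in W_n\ne X$ we adjoin some point outside $W_n$ instead. Let $N_n$ be the number of $W_n$-classes outside $W_n$. By (1), each has at least $s^n|U|$ points.

Write $z=z_{n+1}$. Call such a class $[y]$ *bad* if $z\in\langle W_n,y\rangle$, or if $(z,y)$ is not $q$-rich over $W_n$. By stability, the expected number of classes of the first kind is at most $(q^{n+1}/M)\,\mathbb EN_n$. By Lemma 4(b) with $j=0$, the expected number of the second kind is at most $Ms^{-2n}/\delta$.

Consider a $\langle W_n,z\rangle$-class outside $\langle W_n,z\rangle$ that contains no bad class. Choose $y$ in it, and witnesses $p_0=z,p_1,\dots,p_q$ to richness. Then $p_1,\dots,p_q$ all lie in this class. They lie in distinct $W_n$-classes, since $p_i\sim_{W_n}p_j$ would give $z\in\langle W_n,p_i\rangle$. So $N_{n+1}$ is at most $N_n/q$ plus the number of bad classes.

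The numbers $b_n=q^n\,\mathbb EN_n/M$ therefore satisfy $b_0\le1$ and
$$b_{n+1}\le(1+q^{n+2}/M)\,b_n+\frac q\delta\,(q/s^2)^n.$$
Since $q<s^2$, we get $\mathbb EN_n=O_\delta(1)$ at $n=\lfloor\log_qM\rfloor$. Adjoining one point from each remaining class gives $g(X)\le g(U)+\log_qM+O_\delta(1)$. ∎

**Lemma 6.** *Let $s\le m<q$, where $m$ is not a prime power. Suppose a proportion $\delta>0$ of pairs are $m$-rich over $U\ne\emptyset$. Then there is a subspace of defect at most $\operatorname{def}U+O_\delta(1)$ over which a proportion at least $q^{-16}/2$ of pairs are $(m+1)$-rich.*

*Proof.* The hypothesis forces $s\ge5$, and then $q^4\le s^5$. (Check $s\le15$ directly, and otherwise use $q\le2s$.) By Lemma 4(b) we may enlarge $U$, at a cost $O_\delta(1)$ in defect, so that $U$ is stable and all but a proportion $q^{-16}/4$ of pairs are $m$-rich.

Call $x_1,\dots,x_j$ *independent* if $x_i\notin\langle U,x_1,\dots,x_{i-1}\rangle$ for each $i$. If $|U|\ge v/(16q^3)$, the pairs $(x,y)$ with $y\in U$ prove the lemma. Otherwise at least $3/4$ of all quadruples are independent. Call the subspaces they generate over $U$ *solids*.

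Let $j\le4$. By stability, (1) and $q^j\le s^{j+1}$, a chain of subspaces from $U$ to $\langle U,y_1,\dots,y_j\rangle$ has at most $j$ proper inclusions. So any $j$ independent points of that subspace generate it over $U$. It follows that the $U$-classes in $F\setminus U$, for a solid $F$, are the points of a linear space $F/U$. Its lines and planes are generated by independent pairs and triples, and it is not itself a plane. An independent pair is $m$-rich exactly when its line in $F/U$ has at least $m+1$ points.

Suppose every line of $F/U$ has at least $m+1$ points. We claim that some point $z$ lies on at least $m+2$ lines of some plane. If not, joining a point to a line that misses it shows that every line has exactly $m+1$ points and that coplanar lines meet. By Veblen–Young, $F/U$ is then a projective space of dimension three and order $m$. This makes $m$ a prime power, a contradiction. If $x,y$ lie on different lines of that plane through $z$, then $(x,y)$ is $(m+1)$-rich over $\langle U,z\rangle$.

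Each solid is generated by at most $q^{16}|U|^4$ quadruples. A solid having a line with at most $m$ points is generated by at least $|U|^4$ quadruples whose first two entries are not $m$-rich. So these solids account for at most $1/4$ of all quadruples, and the other solids account for at least $1/2$. Each of the others is generated by at least $|U|^4$ quadruples beginning with a triple $(z,x,y)$ as above. Such triples therefore have density at least $q^{-16}/2$. Take $\langle U,z\rangle$ for the best $z$. ∎

**Proof of Theorem 1(b).** Every pair is $s$-rich over a single point, and none of $s,\dots,q-1$ is a prime power. Apply Lemma 6 for these values in turn, and then Lemma 5. ∎

**Proof of Theorem 3(b).** The derived design at $t-2$ points is an $S(2,k-t+2,v-t+2)$. A generating set for it, together with those $t-2$ points, generates the original system. Apply (1) if $k-t+1$ is a prime power, and Theorem 1(b) otherwise. ∎

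## 4. When $k-1$ is a prime power

We need a stability lemma for groups, proved by the familiar self-correction method (compare [5]).

**Lemma 7.** *Let $\rho$ be a prime, and let $A$ be a finite nonempty set with a commutative, cancellative partial operation $+$. Suppose that for all but a proportion $\varepsilon$ of triples $(x,y,z)$:*

- *$(x+y)+z=(x+z)+y$;*
- *adding $y$ to $x$ successively $\rho$ times returns $x$;*

*with all these sums defined. If $\varepsilon$ is small enough, then $|A|=(1+O(\varepsilon))\rho^m$ for some integer $m\ge0$.*

*Proof.* Extend each map $x\mapsto x+y$ to a permutation $\tau_y$ of $A$. Let $d$ be normalised Hamming distance, and put $e(\sigma)=\mathbb E_y\,d(\sigma\tau_y,\tau_y\sigma)$. Then $e$ is subadditive, $e(\sigma^{-1})=e(\sigma)$, and $\mathbb E_z\,e(\tau_z)\le\varepsilon$.

The pairs $(x,x+y)$ are distinct and cover all but a proportion $\varepsilon$ of $A^2$. So if $\sigma$ fixes a proportion $\alpha$ of $A$, then $\alpha(1-\alpha)\le e(\sigma)+\varepsilon$. Hence any two members of $\Gamma=\{\sigma:e(\sigma)\le10^{-3}\}$ are at distance less than $0.01$ or more than $0.99$. The first alternative is an equivalence relation. Let $G$ be its set of classes.

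For $\sigma\in\Gamma$, commutativity gives
$$\mathbb E_x\,d(\sigma\tau_x,\tau_{\sigma x})\le e(\sigma)+2\varepsilon.$$
Call $x$ *faithful* for $\sigma$ if this distance is less than $1/4$. Some faithful $x$ has $e(\tau_x),e(\tau_{\sigma x})\le10\varepsilon$. So the class of $\sigma$ has a representative $\tau_{\sigma x}\tau_x^{-1}$ with $e\le20\varepsilon$. Composing such representatives makes $G$ a group.

For each such representative $\sigma$, all but a proportion $O(\varepsilon)$ of points $x$ are faithful. For faithful $x$, the pair $(x,\sigma x)$ determines the class of $\sigma$. Thus $(1-O(\varepsilon))|G||A|\le|A|^2$.

Conversely, for all but a proportion $O(\varepsilon)$ of $y$, we have $\tau_y\in\Gamma$ and $x+y$ is defined for at least $90\%$ of $x$. By cancellation these $\tau_y$ lie in distinct classes. So $|G|=(1+O(\varepsilon))|A|$.

Each element of $G$ commutes with all but a proportion $O(\varepsilon)$ of the classes of the $\tau_y$, hence with more than half of $G$. So $G$ is abelian. Likewise more than half its elements have order dividing $\rho$, so all do. ∎

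Now let $s$ be a power of the prime $\rho$. In the rest of this section, *rich* means $(s+1)$-rich.

**Proposition 8.** *If $\Delta$ is large enough in terms of $k$, then at least one of the following holds.*

*(i) At least half of all pairs are rich over some subspace of defect at most $\Delta+1$.*

*(ii) There are integers $D>\Delta$, $1\le w\le s^{0.6D}$ and $m\ge0$ such that*
$$v\ge s^{0.9D}\qquad\text{and}\qquad|(s-1)v-w\rho^m|\le s^{-0.9D}v.$$

**Proof of Theorem 1(c), given Proposition 8.** By part (b) we may assume $s$ is a prime power. In case (i), apply Lemma 6 for each $m$ with $s+1\le m<q$, and then Lemma 5. This gives dimension at most $\log_qv+\Delta+O(1)$.

Now count the orders $v\in(V/2,V]$ satisfying (ii). For each $D$ and $w$ there are $O(1)$ choices of $m$, and each gives $O(s^{-0.9D}V)$ orders. Summing over $w$ and over $D>\Delta$ gives $O(s^{-0.3\Delta}V)$. Sum over dyadic intervals and adjust $C$. ∎

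**Proof of Proposition 8.** Assume (i) fails. Let $D\ge1$ be least such that
$$\Pr(|U_D|\ge q^{D-\Delta})<1/2.$$
Then $D>\Delta$. By minimality, $\operatorname{def}U_D\le\Delta+1$ with probability at least $1/2$. Since (i) fails, a random pair is rich over $U_D$ with probability at most $3/4$. Put
$$T_i=D-\lceil D^{1/(i+2)}\rceil\quad(0\le i\le8),\qquad\varepsilon=s^{-T_0}.$$

Asymptotics are as $D\to\infty$. *Most* means all but a proportion $O(\varepsilon)$. *Whp* means with probability $1-o(1)$ over the choice of $z_1,z_2,\dots$. For a fixed set $Y$ and point $a$, write
$$Y\vdash_ia\quad\text{if}\quad\Pr(a\in\langle Y,U_{T_i}\rangle)\ge1-D^{-2}.$$

For a subspace $B$, let $\eta(B)$ be the probability that $\langle B,U_{T_8}\rangle$ has at least $q^{D-\Delta}$ points or that a random pair is rich over it. Lemma 4(b) gives
$$\eta(\emptyset)\le\mathbb E_x\,\eta(\{x\})=O(s^{T_8-D})\le D^{-10}.\tag{2}$$
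Call $B$ a *base* if $\eta(B)\le D^{-3}$.

**Step 1: an exchange property.** Let $B$ be a base and $1\le r\le4$. Call $(x_1,\dots,x_r)$ *typical over $B$* if it has the following two properties.

- **(E)** For every $i\le6$ and every point $a$ with $B,x_1,\dots,x_r\vdash_ia$, either
$$B,x_1,\dots,x_{r-1}\vdash_{i+1}a\qquad\text{or}\qquad B,x_1,\dots,x_{r-1},a\vdash_{i+1}x_r.$$
- **(N)** If $r\ge2$, then $(x_{r-1},x_r)$ is rich over $\langle B,x_1,\dots,x_{r-2},U_{T_7}\rangle$ with probability at most $1/2$.

In particular, (N) implies that $x_r\in\langle B,x_1,\dots,x_{r-1},U_{T_7}\rangle$ has probability at most $1/2$.

We claim that most tuples are typical. The probability in (N) has mean at most $\eta(B)$, so (N) holds for most tuples by Lemma 4(a) and Chebyshev's inequality.

For (E), fix $i$ and put $B_j=\langle B,U_j\rangle$. Consider the indices $j$ with
$$T_i+4\le j\le T_{i+1}-3\log_2D.$$
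Their number is $L=(1-o(1))(D-T_i)$. By the minimality of $D$ and the definition of a base, with probability at least $1/3$ we have
$$|B_{T_8}|/|B_{T_i}|\le q^{D-T_i}\le s^{1.6L}.$$
On this event, at least $L/5$ of these indices satisfy $|B_j|\le s^2|B_{j-1}|$. So some fixed $j$ satisfies this with probability at least $1/15$. By Lemma 4(a), for most tuples the inequality
$$|\langle B,U_{j-r},x_1,\dots,x_r\rangle|\le s^2\,|\langle B,U_{j-r},x_1,\dots,x_{r-1}\rangle|$$
has probability at least $1/20$. When it holds, (1) shows that no subspace lies strictly between these two.

Take such a tuple, and a point $a$ as in (E). With probability at least $1/20-D^{-2}$, either $a$ lies in the smaller subspace or adjoining $a$ to it gives the larger. One of these events has probability at least $1/50$. At least $3\log_2D$ further random points are added by time $T_{i+1}$, so Lemma 4(b) gives (E).

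For a tuple $\bar b$ of length at most two, call a line $\ell$ *typical over $(B,\bar b)$* if $(p)$ and $(\bar b,p,p')$ are typical over $B$ for all distinct $p,p'\in\ell$. By (N), a line containing even one such pair has exactly $s+1$ points. Consequently, for most $(\bar b,x,y)$, we have $x\neq y$ and the line $xy$ is typical over $(B,\bar b)$.

For such a line $\ell$ and $i\le6$,
$$B,\bar b,\ell\vdash_ia\quad\Longrightarrow\quad B,\bar b,p\vdash_{i+1}a\ \text{ for some }p\in\ell.\tag{3}$$
Otherwise (E) gives $B,\bar b,p,a\vdash_{i+1}p'$ for all distinct $p,p'\in\ell$. The $s+1$ points of $\ell$ together with $a$ then whp witness richness, contrary to (N).

**Step 2: a closed subspace.** By (2) and Step 1, we can fix a point $o$ such that $\eta(\{o\})\le D^{-4}$ and, for most $p$, the line $op$ is typical over $\emptyset$.

Start with $Z=\{o\}$. While some $a\notin Z$ satisfies $Z\vdash_4a$, replace $Z$ by $\langle Z,a\rangle$. After $n\le2D$ replacements, $|Z|\ge s^n$, and $Z\subseteq\langle o,U_{T_4}\rangle$ with probability at least $1-2/D$. But whp $|\langle o,U_{T_4}\rangle|<q^D<s^{2D}$. So the process stops before $2D$ replacements, and then
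$$Z\subseteq\langle o,U_{T_4}\rangle\ \text{ whp},\qquad\quad Z\vdash_4a\ \Longrightarrow\ a\in Z.\tag{4}$$

By Lemma 4(b), $Z\subseteq\langle o,U_{T_5}\rangle$ with probability at least $1-D^{-4}$. Hence $Z$ is a base.

A pair whose second point lies in a subspace is rich over that subspace. So $\Pr(z_j\in\langle Z,U_{j-1}\rangle)\le\eta(Z)$ for each $j\le T_8$. Whp all these steps are therefore proper, and (1) gives
$$s^{T_8}|Z|\le\min(v,q^D).\tag{5}$$

**Step 3: single points over $Z$.** Call $p$ *good* if $(p)$ is typical over $Z$ and the line $\ell=op$ is typical over $\emptyset$. Most points are good. For good $p$, let $H=\{a:Z,p\vdash_3a\}$. We claim that $p\notin Z$ and
$$H=\langle Z,p\rangle=Z\cup[p]_Z,\qquad|[p]_Z|\le s^2|Z|.\tag{6}$$

Write $U=U_{T_7}$. By (4) and (N), $\ell\cap Z=\{o\}$.

Let $c\in H\setminus Z$. By (4) and Lemma 4(b), $o,p\vdash_5c$. By (3) there is $\pi(c)\in\ell$ with $\pi(c)\vdash_6c$. By (E) over $\emptyset$, either $\emptyset\vdash_7c$ or $c\vdash_7\pi(c)$.

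On the other hand, (E) over $Z$ and (4) give $Z,c\vdash_4p$. So whp $p\in\langle U,o,c\rangle$. If $\emptyset\vdash_7c$, or if $\pi(c)=o$, then whp $p\in\langle U,o\rangle$, contrary to (N). We conclude that
$$\pi(c)\in\ell\setminus\{o\},\qquad\text{and whp}\quad c\sim_U\pi(c).$$

Now fix $a\in H\setminus Z$ and choose $p'\in\ell\setminus\{o,\pi(a)\}$. By (N), $a\ne p'$. The line $ap'$ lies in $H$, because $p'\in\langle Z,p\rangle$.

The map $\pi$ is injective on $ap'\setminus Z$. Indeed, suppose two of these points had the same image $p''$. Then whp $\langle U,p''\rangle$ contains the line $ap'$, hence both $p'$ and $\pi(a)$, and hence all of $\ell$. This contradicts (N).

So $ap'$ has at most $s$ points outside $Z$, and therefore meets $Z$. It follows that $a\sim_Zp'\sim_Zp$. There are at most $s|Z|$ lines joining $\ell\setminus\{o\}$ to $Z$, and each line arising in this way contains at most $s$ points $a$. This proves (6).

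**Step 4: most quadruples generate $\mathrm{PG}(3,s)$ over $Z$.** In this step, classes are $Z$-classes.

For most pairs $(x,y)$, the line $xy$ is typical over $Z$ and all its points are good. By (3), (6) and (N), $\langle Z,x,y\rangle$ then consists of $Z$ and the $s+1$ distinct classes of the points of $xy$. The union of $Z$ with any one of these classes is a subspace. So a line meeting two of the classes misses $Z$ and meets each class exactly once. Projecting from a point of a third class shows that $|[x]_Z|=|[y]_Z|$. Hence there is an integer $w\le s^2|Z|$ such that most points are good and have class size $w$.

Given $x_1,\dots,x_4$, put $F=\langle Z,x_1,\dots,x_4\rangle$ and $S_1=\{x_1\}$. Let $S_i$ be the union of the lines $px_i$ for $p\in S_{i-1}$. A random point on the line through two independent uniform points is itself uniform. So for most quadruples:

- for $i=2,3,4$ and $p\in S_{i-1}$, the line $px_i$ is typical over $(Z,x_{i+1},\dots,x_4)$;
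- every point of $S_4$ is good and has class size $w$.

For $a\in F$, three applications of (3) give $Z,p\vdash_3a$ for some $p\in S_4$. By (6), $F\setminus Z$ is a union of at most $|S_4|\le1+s+s^2+s^3$ classes, each of size $w$. In particular $|F|=O(|Z|)$.

By (1), at most $(v/|Z|)^3$ subspaces are generated over $Z$ by three points. Those of size $O(|Z|)$ contain a proportion $O(|Z|/v)$ of all quadruples, and this is $O(\varepsilon)$ by (5). So for most quadruples, $F$ is not generated over $Z$ by three points.

Suppose $Z\subseteq W\subsetneq W'\subseteq F$, where the subspaces $W,W'$ contain $n,n'$ classes outside $Z$. Then (1) gives $n'\ge sn+1$. Every independent pair or triple of $F$ over $Z$ extends to an independent quadruple. Along the resulting chain, the bound $1+s+s^2+s^3$ forces equality at each step.

Thus any two classes generate $s+1$ classes, and any three non-collinear classes generate $s^2+s+1$. So $F/Z$ is a linear space whose planes are projective planes of order $s$. By Veblen–Young it is $\mathrm{PG}(3,s)$. Call such a subspace $F$, with all classes of size $w$, *regular*.

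**Step 5: counting the classes.** Let $Y$ be the set of classes of size $w$ outside $Z$. Then $|Y|w=(1-O(\varepsilon))v$. Fix $P_0\in Y$ which, together with most triples from $Y$, generates a regular subspace.

Let $A$ be the set of pairs $(P,P')$ such that $P_0,P,P'$ are distinct collinear points of $F/Z$ for some regular $F$. Each $P$ is the first entry of either $s-1$ pairs or none, so
$$|A|=(1-O(\varepsilon))(s-1)|Y|.$$

In a regular $F$ containing $P_0$, choose coordinates $\mathbb F_s^4$ with $P_0=\langle e\rangle$. In this step angle brackets denote linear span. Identify a vector $x\notin\langle e\rangle$ with the pair $(\langle x\rangle,\langle x+e\rangle)\in A$. This is a bijection onto the members of $A$ lying in $F$. When $e,x,y$ are independent, define $x+y$ by vector addition. The result does not depend on $F$ or the coordinates, since it is determined by incidence:
$$\langle x+y+e\rangle=\langle x+e,y\rangle\cap\langle x,y+e\rangle,\qquad\langle x+y\rangle=\langle x,y\rangle\cap\langle e,x+y+e\rangle.$$

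This partial operation is commutative. It is cancellative because $P_0$, $x$ and $x+y$ determine the plane containing $y$. Most triples from $A$ form a basis with $e$ in some regular $F$, and so satisfy the identities of Lemma 7. That lemma gives
$$(s-1)v=(1+O(\varepsilon))\,w\rho^m.$$

Finally, $\varepsilon=s^{-D+o(D)}$. By (5), $v\ge s^{D-o(D)}$ and $w\le s^2q^Ds^{-T_8}\le s^{0.59D+o(D)}$. This proves (ii). ∎

## 5. The constructions

Theorems 1(a) and 3(a) both follow from the next result.

**Theorem 9.** *Let $Q$ be a prime power. Suppose either that $t=2$ and $Q\ge k=\min K\geq3$, or that $k>t\ge3$, $K=\{k\}$ and $Q\ge k+t-1$. There is $C$ such that, for all large admissible $v$, some PBD$(v,K)$, respectively $S(t,k,v)$, has every $d$ points in a subspace of size at most $CQ^d$, for all $d$.*

As in [1, 3], we give weights to the points of a finite geometry. We take the weights to be constant on the layers of a flag, and obtain the ingredient designs from a theorem of Keevash.

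### 5.1 Decomposing blow-ups

Let a vertex set be partitioned into parts $X_\lambda$, for $\lambda\in\Lambda$. The *type* of a subset is its multiset of labels, viewed as a vector in $\mathbb N^\Lambda$. Let $I$ be a set of types of size $t$. In a $t$-graph whose edges have types in $I$, the *degree vector* of a vertex set lists the number of edges of each type that contain it.

We use the following special case of [10, Theorem 7.8], in the form given in [11, Theorem 3.2].

**Theorem (Keevash).** *Let $H$ be a $t$-graph with parts indexed by $\Lambda$, and let $I$ be its set of edge types. There are $h\ge|V(H)|$, $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $G$ be a $t$-graph with edge types in $I$ and part sizes in $[n/h,n]$. Suppose that:*

- *each $(t-1)$-set lies in at most $cn$ non-edges with type in $I$;*
- *the degree vector of each vertex set of $G$ is an integer combination of degree vectors of vertex sets of $H$ of the same type.*

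*Then $G$ decomposes into copies of $H$ that respect the parts.*

Use multi-index notation, so $\binom ci=\prod_\lambda\binom{c_\lambda}{i_\lambda}$. Define
$$\partial_ec=\left(\binom{c-e}{i-e}\right)_{i\in I},$$
where the entry is zero unless $i\ge e$. Write $\partial=\partial_0$.

Let $\mathcal T$ be a finite set of types of size greater than $t$, all of whose $t$-submultisets lie in $I$. Let $\mathcal L_e$ be the lattice generated by the vectors $\partial_e\kappa$ with $\kappa\in\mathcal T$ and $\kappa\ge e$.

**Lemma 10.** *Fix a positive integer vector $\omega$. Suppose $\theta=(\omega^i/i!)_{i\in I}$ is a combination of all the $\partial\kappa$, $\kappa\in\mathcal T$, with positive rational coefficients. Let the vector of part sizes be $w=n\omega+O(1)$, with $n$ large. If $\partial_ew\in\mathcal L_e$ whenever $|e|<t$, then the $t$-sets with type in $I$ decompose into cliques with types in $\mathcal T$.*

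*Proof.* Let $H$ be a vertex-disjoint union of cliques, including every type in $\mathcal T$, whose vector $\xi$ of edge counts is proportional to $\theta$. By replicating $H$, we may take $h$ large enough for our part sizes.

We have $\partial w=n^t\theta+O(n^{t-1})$ and $\partial w\in\mathcal L_0$. So
$$\partial w=a\xi+\sum_{\kappa\in\mathcal T}b_\kappa\,\partial\kappa$$
for integers $a$ and $b_\kappa=O(n^{t-1})$. Decreasing $a$ by $O(n^{t-1})$ makes every $b_\kappa$ nonnegative.

Greedily remove $b_\kappa$ edge-disjoint cliques of each type $\kappa$, avoiding any $(t-1)$-set already used at least $\sqrt n$ times. At each stage only $O(n^{t-1})$ edges and $O(n^{t-3/2})$ sets of size $t-1$ are forbidden. So a random clique of the required type is available with probability $1-o(1)$.

The remaining $t$-graph has edge-count vector $a\xi$. The degree vectors of its nonempty sets still lie in the required lattices, the condition being automatic for sets of size at least $t$. Keevash's theorem completes the decomposition. ∎

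### 5.2 Proof of Theorem 9

Replace $K$ by a finite subset that contains $k$ and has the same $\alpha$ and $\beta$. Choose a sufficiently divisible integer $M$, and then a sufficiently large integer $N_0$, both independent of $v$. In particular, admissibility depends only on the residue modulo $M$. Every large $v$ can be written as
$$v=M\Big(NQ^n+\sum_{i=0}^{n-1}d_iQ^i\Big)+r_0,\qquad N_0\le N<QN_0,\quad0\le d_i<Q,\quad0\le r_0<M.$$

Fix a complete flag $0=V_0\subset V_1\subset\dots\subset V_n=\mathbb F_Q^n$. Take the following disjoint sets:

- a set $X_0$ of size $MN+r_0$, labelled by the zero vector;
- for each of the $Q^i$ projective points $p$ lying in $V_{i+1}$ but not in $V_i$, a set $X_p$ of size $M((Q-1)N+d_i)$.

Their union $X$ has $v$ points. For a linear subspace $F$, let $X_F$ be the union of the parts with labels in $F$, including $X_0$. Then $|X_F|\le CQ^{\dim F}$. Also $|X_F|$ is large and congruent to $v$ modulo $M$, so it is admissible.

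For each $F$ of dimension $j\le t$, we shall decompose the $t$-sets whose labels span $F$ into cliques with sizes in $K$. Together these cliques form a design on $X$. All $t$-subsets of a block have the same span, so every $X_F$ is a subspace of the design. Any $d$ points lie in some $X_F$ with $\dim F\le d$, and the theorem follows.

For $j=0$, use any design on $X_0$. Now let $j\ge1$, and make the following choices.

- $\Lambda$ is the set of labels in $F$. We omit the label $0$ if $j=t$, since it then lies in no spanning $t$-multiset.
- $I$ is the set of $t$-multisets spanning $F$.
- $\mathcal T$ is the set of $k$-multisets all of whose $t$-submultisets span $F$. When $(t,j)=(2,1)$, we allow all sizes in $K$.
- $\omega_0=1$, and $\omega_p=Q-1$ for $p\ne0$.

The vector of part sizes is $w=MN\omega+O(M)$. Up to relabelling, the lattices $\mathcal L_e$ come from a finite list independent of $M$ and $v$. We check the hypotheses of Lemma 10.

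**Positivity and the rational span.** We show that $\theta$ is a positive combination of all the $\partial\kappa$, and that $\partial w$ lies in their rational span. Both statements follow if $\theta$ is a positive combination of some of the $\partial\kappa$ that together span $\mathbb Q^I$.

*Case $t\ge3$.* Since $k+t\le Q+1$, a normal rational curve supplies $k+t$ vectors in $\mathbb F_Q^t$, any $t$ of which are independent. Apply a uniformly random linear surjection onto $F$. Any $t$ of the images form a uniformly random spanning $t$-tuple, which has type $i$ with probability proportional to $\theta_i$. Any $k$ of the images have type in $\mathcal T$. So $\theta$ is a positive combination of the $\partial\kappa$ for the types $\kappa$ that occur.

The inclusion matrix of $t$-subsets against $k$-subsets of a $(k+t)$-set is invertible over $\mathbb Q$ [7]. Since every $i\in I$ occurs, these $\partial\kappa$ span $\mathbb Q^I$.

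*Case $(t,j)=(2,1)$.* The two edge types are $\{p,p\}$ and $\{p,0\}$. The vector $\theta=((Q-1)^2/2,\ Q-1)$ is a positive combination of the clique vectors $(\binom k2,0)$ and $(\binom{k-1}2,k-1)$, because $Q-1>k-2$.

*Case $(t,j)=(2,2)$.* Here $\mathcal T$ consists of all $k$-subsets of the $Q+1$ labels, and positivity holds by symmetry. By our choice of weights along the flag, all parts have the same size, except possibly one part $X_{p^*}$. So $\partial w$ is a combination of the all-ones vector and the indicator of the pairs avoiding $p^*$. These are proportional to $\sum_\kappa\partial\kappa$ and $\sum_{\kappa\not\ni p^*}\partial\kappa$. The second sum is nonempty because $k\le Q$.

**Divisibility when $e$ does not span $F$.** We have the identity
$$\binom ci\binom ie=\binom ce\binom{c-e}{i-e}.$$
Applying it to a rational expression for $\partial w$ shows that $\partial_ew$ lies in the rational span of $\mathcal L_e$.

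Any $i\in I$ with $i\ge e$ contains a label $p\ne0$ that is absent from $e$. The corresponding entry of $\partial_ew$ has the factor $\binom{w_p}{i_p}$, which is a multiple of $M/t!$. The lattice $\mathcal L_e$ has finite index among the integer points of its span. So $\partial_ew\in\mathcal L_e$ once $M$ is sufficiently divisible.

**Divisibility when $e$ spans $F$ and $|e|<t$.** If $t=2$, then $j=1$ and $e=\{p\}$. The lattice $\mathcal L_e$ contains $(k-2,1)$ and $(\alpha(K),0)$. It therefore contains $\partial_ew=(w_p-1,w_0)$, because $\alpha(K)$ divides both $k-1$ and $w_p+w_0-1$.

Let $t\ge3$, and put $r=t-|e|$. Choose a basis of $F$ within $e$. Using a normal rational curve, add a multiset $c^0$ of $k-t$ labels to this basis so that any $j$ of the resulting $j+k-t$ labels span $F$. (For $j=1$, repeat the single nonzero label.) Every hyperplane of $F$ misses at least $k-t+1$ of these labels. Hence
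$$e+c^0+c\in\mathcal T\qquad\text{for every multiset $c$ of size $r$}.$$

The coordinates of $\partial_e(e+c')$ are polynomials of degree at most $r$ in $c'$. Restrict them to the affine lattice $\sum_\lambda c'_\lambda=k-|e|$. By Newton interpolation, evaluation of such polynomials at any lattice point is an integer combination of evaluations on the simplex $\{c^0+c:c\ge0,\ |c|=r\}$. Therefore $\partial_e(e+c')\in\mathcal L_e$ for every multiset $c'$ of size $k-|e|$.

Finally, some $S(t,k,|X_F|)$ exists on $X_F$ by [9]. Fix a set of type $e$ and sum over the blocks of that system containing it. This expresses $\partial_ew$ as a sum of vectors $\partial_e(e+c')$. So $\partial_ew\in\mathcal L_e$.

Lemma 10 now gives all the required decompositions. ∎

## 6. What remains open

Theorem 1 does not determine $\operatorname{Dim}(v,K)$ at the exceptional orders when $k-1$ is a prime power. Proposition 8(ii) gives a necessary condition for an order to be exceptional. For $t\ge3$, Theorem 3 gives maximum dimension $\Theta(\log v)$ in every case, but leaves the leading constant open when $[k-t+1,\,k+t-2]$ contains a prime power.
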